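\documentclass[twoside,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\DD}{\mathscr D}
\newcommand{\OO}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title[The graph limit of thin Robin waveguides]
{A short proof of the graph limit for thin waveguides with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cacciapuoti and Finco showed that, when a bent waveguide collapses onto a broken line, each transverse mode of the Robin Laplacian converges in the norm resolvent sense to a Laplacian on a graph with two edges. The edges are coupled exactly when an effective Hamiltonian has a zero energy resonance. We give a short and self-contained proof of this theorem, based on one application of the Leibniz rule and one Cauchy problem for an ordinary differential equation. The proof also gives rates of convergence and allows a wider range of scalings.
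\end{abstract}

\maketitle

\section{Introduction}

A quantum particle confined to a network of very thin tubes should behave almost as if it moved on the metric graph that forms the skeleton of the network. In a straight tube this follows by separation of variables. The difficulty lies at the vertices: the Laplacian on a graph has many self-adjoint realizations, distinguished by their \emph{gluing conditions}, and one has to find out which of them the tubes select.

The question already arises for a graph with one vertex and two infinite edges, which we identify with the real line with the vertex at the origin. Two kinds of gluing will concern us, the \emph{decoupling} condition
\begin{equation}
\label{dec}
y(0^-)=y(0^+)=0
\end{equation}
and the \emph{scale invariant} conditions
\begin{equation}
\label{scaleinv}
c_-y(0^+)=c_+y(0^-)\,,\qquad c_+y'(0^+)=c_-y'(0^-)\,,
\end{equation}
where $c_\pm$ are real and $c_-^2+c_+^2=1$.

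Cacciapuoti and Finco \cite{CF10} approximate this graph by a planar strip of width $2\ve^ad$ around a curve of curvature $\ve^{-1}\gamma(s/\ve)$, with Robin conditions on the boundary. To the $n$-th transverse mode they associate a Hamiltonian
\begin{equation*}
h_n=-\frac{d^2}{ds^2}+\beta_n\gamma^2\,,
\end{equation*}
where $\beta_n$ is an explicit constant. Their main theorem identifies, for $a>3$, the norm limit as $\ve\to0$ of the resolvent reduced to that mode:
\begin{enumerate}
\item In the \emph{generic} case $h_n$ has no zero energy resonance, and the limit is described by \eqref{dec}.
\item In the \emph{non-generic} case $h_n$ has a zero energy resonance, and the limit is described by \eqref{scaleinv}, where $c_\pm$ are the values of the resonance at $\pm\infty$.
\end{enumerate}
In both cases the matrix elements between different modes tend to zero.

The aim of this paper is to give a simpler proof. Once the strip is straightened, the Robin coefficients depend on the longitudinal variable $s$. In \cite{CF10} this is handled by intermediate Hamiltonians, a Krein-type resolvent formula, and commutator estimates for the boundary operators in that formula. The remaining one dimensional limit is quoted from \cite{ACF07}, where it is derived from the low energy expansions of \cite{BGW85}. We use none of these results. We solve the one dimensional resolvent equation at \emph{positive} $\ve$ and make two observations about its solution $y$. First, the product of $y$ with the $s$ dependent transverse mode satisfies the Robin conditions exactly, so we can apply the waveguide Hamiltonian to it and read off the error. Second, in the bend $y$ is, up to $\OO(\ve)$, a multiple of one fixed zero energy solution. This single estimate controls the error and also yields the gluing conditions.

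Let us describe the related work and what we take from it. For networks of tubes with Neumann boundary, resolvent convergence was proved in \cite{Pos06}; for other boundary conditions the role of threshold resonances was explained in \cite{MV07} and \cite{Gri08}. The Dirichlet version of the present model was treated in \cite{ACF07}, for $a>5/2$, and in \cite{CE07}. Thin Robin tubes and layers with unscaled curvature are studied in \cite{BMT12} and \cite{KRRS18}. The latter paper also contains an abstract Born--Oppenheimer reduction to the low lying transverse modes.

Two papers are particularly close to ours in method. In the Dirichlet case, where the transverse modes do not depend on $s$, Cacciapuoti \cite{Cac11} builds an approximate solution of product form from the resolvent of an operator on the vertex region, for data that vanish in that region. The use of a product as an approximate solution in this problem is due to him, and our exponents $3/2$ and $5/2$ agree with his. For the one dimensional limit, Golovaty and Hryniv \cite{GH10} gave an elementary proof with rate $\ve^{1/2}$, extended in \cite{GH13} to potentials without compact support. From them we take the splitting of the line at the ends of the support of the potential, and the use of Sobolev bounds and of the Lagrange identity there. They start from the solution of the limit problem, replace it near the origin by solutions of auxiliary problems, and repair the resulting jumps with correctors. We argue in the opposite direction, starting from $y$, so that nothing has to be constructed or repaired.

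The paper is organized in the following way. Section \ref{sec-model} describes the model. In section \ref{sec-main} we introduce the transverse modes and the limit operators and state the theorem, which is proved in section \ref{sec-proof}. Section \ref{sec-def} shows that the same proof covers small deformations of the curvature, and section \ref{sec-concl} contains some remarks. The closed formula for $\beta_n$, which the proof does not need, is checked in appendix \ref{app}. Numbered statements and formulas of \cite{CF10} are quoted from its arXiv version.

\section{The model}
\label{sec-model}

Let $\Gamma$ be a planar curve without self-intersections, with arc length $s$ and signed curvature $\gamma\in C_0^\infty(\RE)$. We fix an interval $I=(-L,L)$ containing the support of $\gamma$. On the strip of half-width $d$ around $\Gamma$ we consider the Laplacian with boundary condition $\partial\psi/\partial n+\alpha\psi=0$, where $\alpha\in\RE$. The scaling is
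\begin{equation*}
\gamma(s)\longrightarrow\frac1\ve\gamma\Big(\frac s\ve\Big)\,,\qquad
d\longrightarrow\delta d\,,\qquad
\alpha\longrightarrow\frac\alpha\delta\,,\qquad\delta:=\ve^a\,,\quad a>1\,.
\end{equation*}
We put
\begin{equation*}
\kappa:=\delta/\ve\,,\qquad \eta^\ve(s):=\kappa\gamma(s/\ve)\,,
\end{equation*}
and we always take $\ve\leqslant1$ so small that $\kappa d\|\gamma\|_\infty\leqslant1/2$. We call $|s|<\ve L$ the \emph{bend} and $\pm s>\ve L$ the \emph{edges}.

The usual passage to curvilinear coordinates, followed by multiplication by the square root of the Jacobian, turns the scaled Laplacian into the operator
\begin{equation}
\label{Hve}
H^\ve:=-\frac{\partial}{\partial s}A(s/\ve,u)\frac{\partial}{\partial s}
-\frac1{\delta^2}\frac{\partial^2}{\partial u^2}+\frac1{\ve^2}V(s/\ve,u)
\end{equation}
in $L^2(\Omega')$, $\Omega':=\RE\times(-d,d)$. Here, with $G(t,u):=1+\kappa u\gamma(t)$,
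\begin{equation}
\label{AV}
A:=\frac1{G^2}\,,\qquad
V:=-\frac{\gamma^2}{4G^2}+\frac{\kappa u\gamma''}{2G^3}
-\frac54\frac{\kappa^2u^2\gamma'^2}{G^4}\,.
\end{equation}
The domain $\DD(H^\ve)$ consists of the functions $\psi\in H^2(\Omega')$ for which $\phi=\psi(s,\cdot)$ satisfies
\begin{equation}
\label{bc}
\phi'(d)+\alpha_1(\eta)\phi(d)=0\,,\qquad-\phi'(-d)+\alpha_2(\eta)\phi(-d)=0
\end{equation}
with $\eta=\eta^\ve(s)$, for almost every $s$, where
\begin{equation*}
\alpha_1(\eta):=\alpha-\frac{\eta}{2(1+d\eta)}\,,\qquad
\alpha_2(\eta):=\alpha+\frac{\eta}{2(1-d\eta)}\,.
\end{equation*}

The theorem of \cite{CF10} is a statement about this operator. It is the self-adjoint operator associated with the form
\begin{equation*}
\int_{\Omega'}\Big(A|\partial_s\psi|^2+\frac{|\partial_u\psi|^2}{\delta^2}+\frac{V|\psi|^2}{\ve^2}\Big)ds\,du
+\int_\RE\Big(\alpha_1(\eta^\ve)|\psi(s,d)|^2+\alpha_2(\eta^\ve)|\psi(s,-d)|^2\Big)ds\,,
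\end{equation*}
which is closed and bounded below on $H^1(\Omega')$ by the trace inequality. We need only the easy half of the description of its domain: by integration by parts, $H^2$ functions satisfying \eqref{bc} belong to it, and $H^\ve$ acts on them by \eqref{Hve}.

\section{Main result}
\label{sec-main}

We begin with the transverse modes. For $|\eta|<1/d$ let ${\bf h}_\eta$ be the operator $-d^2/du^2$ in $L^2((-d,d))$ with boundary conditions \eqref{bc}. This is a regular Sturm--Liouville operator, so its eigenvalues $\lambda_0(\eta)<\lambda_1(\eta)<\dots$ are simple. We denote by $\phi_n(\eta,u)$ the real orthonormal eigenfunctions, with the sign fixed by $\phi_n(\eta,-d)>0$, and we put $\mu_n:=\lambda_n(0)$.

The forms of the operators ${\bf h}_\eta$ have the common domain $H^1((-d,d))$ and depend analytically on $\eta$. Simple isolated eigenvalues of such a family are analytic functions of the parameter \cite[Ch.~VII, \S\S1.3 and 4.2]{Kat80}, so $\lambda_n$ is analytic. It follows that $\phi_n$ is smooth on $(-1/d,1/d)\times[-d,d]$, because it is obtained by normalizing the solution of
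\begin{equation}
\label{chi}
-\chi''=\lambda\chi\,,\qquad\chi(-d)=1\,,\quad\chi'(-d)=\alpha_2(\eta)
\end{equation}
with $\lambda=\lambda_n(\eta)$. Since $\alpha_2(\eta)=\alpha_1(-\eta)$, the reflection $u\mapsto-u$ transforms ${\bf h}_\eta$ into ${\bf h}_{-\eta}$. Thus $\lambda_n$ is even, and we can define $\nu_n$ and $\beta_n$ by
\begin{equation}
\label{taylor}
\lambda_n(\eta)=\mu_n+\nu_n\eta^2+\OO(\eta^4)\,,\qquad\beta_n:=-\frac14+\nu_n\,.
\end{equation}

We embed $L^2(\RE)$ in $L^2(\Omega')$ by
\begin{equation*}
(J_nf)(s,u):=f(s)\,\phi_n(\eta^\ve(s),u)\,.
\end{equation*}
The modes are orthonormal for each $s$, so $J_m^*J_n=\delta_{m,n}$; in particular $J_n$ is an isometry. For $z\in\CO\setminus\RE$ the \emph{reduced resolvent} of \cite{CF10} is
\begin{equation*}
r^\ve_{m,n}(z):=J_m^*R_n^\ve(z)J_n\,,\qquad
R_n^\ve(z):=\Big(H^\ve-\frac{\mu_n}{\delta^2}-z\Big)^{-1}.
\end{equation*}

We turn to the longitudinal operators. Fix $n$, put $v:=\beta_n\gamma^2$, and define on $H^2(\RE)$
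\begin{equation*}
h_n:=-\frac{d^2}{ds^2}+v(s)\,,\qquad
h_n^\ve:=-\frac{d^2}{ds^2}+\frac1{\ve^2}v(s/\ve)\,.
\end{equation*}
A \emph{zero energy resonance} of $h_n$ is a bounded solution $f_{r,n}\notin L^2(\RE)$ of $-f''+vf=0$. Let $w$ be the real function determined by
\begin{equation}
\label{w}
-w''+vw=0\,,\qquad w(-L)=1\,,\quad w'(-L)=0\,,
\end{equation}
and let $\rho:=w(L)$. Every solution is affine on each side of $I$. A bounded solution is therefore constant on each side, and in particular it is a multiple of $w$. Hence
\begin{equation*}
h_n\text{ has a zero energy resonance}\iff w'(L)=0\,.
\end{equation*}
In that case we take $f_{r,n}$ real and normalize its limits $c_\pm$ at $\pm\infty$ by $c_-^2+c_+^2=1$. Then $f_{r,n}=c_-w$, $c_-\neq0$ and $c_+=\rho c_-$, so that \eqref{scaleinv} reads
\begin{equation}
\label{glue}
y(0^+)=\rho\,y(0^-)\,,\qquad\rho\,y'(0^+)=y'(0^-)\,.
\end{equation}
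We denote by $h_D$ and $h_{r,n}$ the self-adjoint operators acting as $-d^2/ds^2$ on the functions in $H^2(\RE\setminus\{0\})$ that satisfy \eqref{dec} and \eqref{scaleinv} respectively.

\begin{theorem}
\label{mainth}
Let $\gamma\in C_0^\infty(\RE)$, $\alpha\in\RE$, $z\in\CO\setminus\RE$ and $m,n=0,1,2,\dots$. There is a constant $c$, independent of $\ve$ and $m$, such that the following holds.
\begin{enumerate}
\item If $h_n$ has no zero energy resonance, then
\begin{equation*}
\big\|r^\ve_{m,n}(z)-\delta_{m,n}(h_D-z)^{-1}\big\|\leqslant c\,\big(\ve+\ve^{a-3/2}\big)\,.
\end{equation*}
\item If $h_n$ has a zero energy resonance, then
\begin{equation*}
\big\|r^\ve_{m,n}(z)-\delta_{m,n}(h_{r,n}-z)^{-1}\big\|\leqslant c\,\big(\ve^{1/2}+\ve^{a-5/2}\big)\,.
\end{equation*}
\end{enumerate}
\end{theorem}

Thus $r^\ve_{m,n}(z)$ converges in operator norm for $a>3/2$ in the first case and for $a>5/2$ in the second. This contains Theorem 1 of \cite{CF10}, which asserts the convergence for $a>3$.

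The coefficient $\beta_n$ has the closed form
\begin{equation}
\label{beta}
\beta_n=-\frac14-\frac{\mu_n\,[\alpha-2d(\alpha^2+\mu_n)]}{2(\alpha^2+\mu_n)\,[\alpha+d(\alpha^2+\mu_n)]}\qquad(\mu_n\neq0)\,.
\end{equation}
If $\mu_n=0$, then either $\alpha=0$ and $\beta_n=0$, or $\alpha d=-1$ and $\beta_n=2$.

In \cite{CF10} the eigenvalue is expanded in powers of $d\eta$, with second coefficient $\lambda_n^{(2)}=\nu_n/d^2$, and $\beta_n$ is printed as $-1/4+\lambda_n^{(2)}$. The missing factor $d^2$ is a misprint, immaterial for $d=1$. Indeed the proof of Lemma 2 there uses $\lambda_n^{(2)}$ as the coefficient of $\eta^2$, and the Neumann values given there, $\beta_0=0$ and $\beta_n=3/4$ for $n\geqslant1$, agree with ours.

\section{Proof of theorem \ref{mainth}}
\label{sec-proof}

We shall approximate $R_n^\ve(z)J_nf$ by $J_ny$, where $y=(h_n^\ve-z)^{-1}f$. There are two steps.
\begin{enumerate}
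\item Lemma \ref{lemma1} bounds the error in terms of the size of $y$ in the bend.
\item Lemma \ref{lemma2} determines that size, and with it the limit of $y$.
\end{enumerate}
The only property of resolvents that we use is that, for any self-adjoint $T$,
\begin{equation}
\label{res}
\|(T-z)^{-1}\|\leqslant|\Im z|^{-1}\,.
\end{equation}
For functions, $\|\cdot\|$ is the norm of $L^2(\RE)$ or $L^2(\Omega')$. The constants $c$, and those implied by $\OO(\cdot)$, do not depend on $\ve$, $f$ or $y$. We write $t=s/\ve$ and
\begin{equation*}
Y(t):=y(\ve t)\,.
\end{equation*}

\begin{lemma}
\label{lemma1}
If $y\in H^2(\RE)$, then $J_ny\in\DD(H^\ve)$, and the function
\begin{equation*}
Ey:=\Big(H^\ve-\frac{\mu_n}{\delta^2}\Big)J_ny-J_nh_n^\ve y
\end{equation*}
satisfies $\|Ey\|\leqslant c\,\ve^{a-5/2}\|Y\|_{H^2(I)}$.
\end{lemma}

\begin{proof}
In the variables $(t,u)$ we have $J_ny=Y\Phi$, where $\Phi(t,u):=\phi_n(\kappa\gamma(t),u)$ is smooth with bounded derivatives. Hence $J_ny\in H^2(\Omega')$. The conditions \eqref{bc} hold for $\Phi$ and involve no derivative in $s$, so they hold for $Y\Phi$.

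Since $-\Phi_{uu}=\lambda_n(\kappa\gamma)\Phi$, the Leibniz rule gives
\begin{align*}
\ve^2Ey&=-\big(A\,(Y\Phi)_t\big)_t+\Phi Y''+W\Phi Y\\
&=(1-A)\Phi\,Y''-(A_t\Phi+2A\Phi_t)\,Y'+(W\Phi-A_t\Phi_t-A\Phi_{tt})\,Y\,,
\end{align*}
where
\begin{equation*}
W:=\Big(\frac{\lambda_n(\kappa\gamma)-\mu_n}{\kappa^2}-\nu_n\gamma^2\Big)+\Big(V+\frac{\gamma^2}4\Big)\,.
\end{equation*}
The functions $A$ and $\Phi$ are uniformly bounded. The functions $1-A$, $A_t$, $\Phi_t$, $\Phi_{tt}$ and $W$ vanish for $t\notin I$, and they are uniformly $\OO(\kappa)$ by \eqref{AV}, \eqref{taylor} and the chain rule. As $ds=\ve\,dt$, we obtain
\begin{equation*}
\|Ey\|\leqslant c\,\ve^{-2}\kappa\,\ve^{1/2}\|Y\|_{H^2(I)}=c\,\ve^{a-5/2}\|Y\|_{H^2(I)}\,.\qedhere
\end{equation*}
\end{proof}

Let $h_*$ stand for $h_D$ in the generic case and for $h_{r,n}$ in the non-generic case.

\begin{lemma}
\label{lemma2}
Let $\|f\|=1$, $y:=(h_n^\ve-z)^{-1}f$ and $y_*:=(h_*-z)^{-1}f$.
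\begin{enumerate}
\item In the generic case $\|Y\|_{H^2(I)}\leqslant c\,\ve$ and $\|y-y_*\|\leqslant c\,\ve$.
\item In the non-generic case $\|Y\|_{H^2(I)}\leqslant c$ and $\|y-y_*\|\leqslant c\,\ve^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $x$ of $s$ we write $x_\pm:=x(\pm\ve L)$ and $x'_\pm:=x'(\pm\ve L)$.

\emph{The edges.} By \eqref{res}, $y$ and $g:=f+zy$ are $\OO(1)$ in $L^2(\RE)$, and on the edges $-y''=g$. The Sobolev inequality $\sup(|x|+|x'|)\leqslant c(\|x\|_{L^2}+\|x''\|_{L^2})$ holds with the same constant on every half-line. Therefore
\begin{equation}
\label{data}
y_\pm=\OO(1)\,,\qquad y'_\pm=\OO(1)\,.
\end{equation}
In the same way, on both sides of the origin $y_*''$ is $\OO(1)$ in $L^2$, and $y_*$, $y_*'$ are uniformly $\OO(1)$. Integrating from $0$ to $\pm\ve L$ we get
\begin{equation}
\label{ystar}
y_*(\pm\ve L)=y_*(0^\pm)+\OO(\ve)\,,\qquad
y_*'(\pm\ve L)=y_*'(0^\pm)+\OO(\ve^{1/2})\,.
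\end{equation}
On the edges $\zeta:=y-y_*$ is a square integrable solution of $-\zeta''=z\zeta$. So it equals $\zeta_\pm e^{ik(|s|-\ve L)}$ there, with $k^2=z$ and $\Im k>0$, and
\begin{equation}
\label{zeta}
\zeta'_\pm=\pm ik\zeta_\pm\,,\qquad
\|\zeta\|\leqslant c\Big(|\zeta_-|+|\zeta_+|+\ve^{1/2}\sup_{0<|s|<\ve L}|\zeta(s)|\Big)\,.
\end{equation}

\emph{The bend.} The rescaled function solves
\begin{equation}
\label{Y}
-Y''+vY=F\,,\qquad F(t):=\ve^2g(\ve t)\,,\qquad\|F\|_{L^2(I)}\leqslant c\,\ve^{3/2}\,.
\end{equation}
By \eqref{w}, $X:=Y-y_-w$ solves the same equation, with Cauchy data $X(-L)=0$ and $X'(-L)=\ve y'_-=\OO(\ve)$. Gronwall's inequality on the fixed interval $I$ gives $|X|+|X'|\leqslant c\,\ve$, and then $X''=vX-F$ is $\OO(\ve)$ in $L^2(I)$. Thus
\begin{equation}
\label{key}
Y=y_-w+\OO(\ve)\qquad\text{in }C^1(\overline I)\text{ and in }H^2(I)\,.
\end{equation}
In particular $Y=\OO(1)$ in both spaces. We evaluate \eqref{key} and its derivative at $t=L$. Since $Y'(L)=\ve y'_+=\OO(\ve)$ by \eqref{data}, we find
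\begin{equation}
\label{end}
y_+=\rho\,y_-+\OO(\ve)\,,\qquad w'(L)\,y_-=\OO(\ve)\,.
\end{equation}

\emph{Generic case: $w'(L)\neq0$.} By \eqref{end}, $y_\pm=\OO(\ve)$, and \eqref{key} gives $Y=\OO(\ve)$ in both spaces. Also $y_*=\OO(\ve)$ for $|s|\leqslant\ve L$, because $y_*(0^\pm)=0$ and $y_*'=\OO(1)$. Hence $\zeta=\OO(\ve)$ for $|s|\leqslant\ve L$, and \eqref{zeta} gives $\|\zeta\|\leqslant c\,\ve$.

\emph{Non-generic case: $w'(L)=0$.} By \eqref{w} and \eqref{Y}, $(wY'-w'Y)'=-wF$. We integrate over $I$ and divide by $\ve$:
\begin{equation}
\label{flux}
\rho\,y'_+-y'_-=\OO(\ve^{1/2})\,.
\end{equation}
By \eqref{glue} and \eqref{ystar}, $y_*$ also satisfies \eqref{flux} and the first relation in \eqref{end}. So does $\zeta$, and in view of \eqref{zeta} this means
\begin{equation*}
\zeta_+=\rho\,\zeta_-+\OO(\ve)\,,\qquad ik(\rho\,\zeta_++\zeta_-)=\OO(\ve^{1/2})\,.
\end{equation*}
Hence $ik(1+\rho^2)\zeta_-=\OO(\ve^{1/2})$, and so $\zeta_\pm=\OO(\ve^{1/2})$. In the bend $y$ and $y_*$ are $\OO(1)$, and \eqref{zeta} gives $\|\zeta\|\leqslant c\,\ve^{1/2}$.
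\end{proof}

\begin{proof}[Proof of theorem \ref{mainth}]
Take $f$, $y$ and $y_*$ as in lemma \ref{lemma2}. By lemma \ref{lemma1},
\begin{equation*}
\Big(H^\ve-\frac{\mu_n}{\delta^2}-z\Big)J_ny=J_nf+Ey\,,
\end{equation*}
that is, $R_n^\ve(z)J_nf=J_ny-R_n^\ve(z)Ey$. Using \eqref{res} we get
\begin{equation}
\label{final}
\|R_n^\ve(z)J_nf-J_ny_*\|\leqslant\|y-y_*\|+c\,\ve^{a-5/2}\|Y\|_{H^2(I)}\,.
\end{equation}
By lemma \ref{lemma2} the right hand side is at most $c(\ve+\ve^{a-3/2})$ in the generic case and at most $c(\ve^{1/2}+\ve^{a-5/2})$ in the non-generic case. Finally, $\|J_m^*\|=1$ and
\begin{equation*}
J_m^*\big(R_n^\ve(z)J_nf-J_ny_*\big)=r^\ve_{m,n}(z)f-\delta_{m,n}(h_*-z)^{-1}f\,.\qedhere
\end{equation*}
\end{proof}

\section{Small deformations of the curvature}
\label{sec-def}

The second theorem of \cite{CF10}, which is obtained there from \cite{CE07}, needs no new argument. Fix $b\in\RE$, replace $\gamma$ by $\sqrt{1+2\ve b}\,\gamma$ in $H^\ve$ and in the embeddings $J_n$, and call $\widetilde r^{\,\ve}_{m,n}(z)$ the resulting reduced resolvent. We leave $v$, $h_n$ and $w$ unchanged. In the non-generic case let $\widetilde h_{r,n}$ be the self-adjoint Laplacian on $\RE\setminus\{0\}$ with gluing conditions
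\begin{equation}
\label{glueb}
c_-y(0^+)=c_+y(0^-)\,,\qquad
c_+y'(0^+)-c_-y'(0^-)=\hat b\,\big(c_-y(0^-)+c_+y(0^+)\big)\,,
\end{equation}
where $\hat b:=2b\int_\RE vf_{r,n}^2\,ds$. The factor $2$ is absent from \cite{CF10}, where the deformed potential is written with $1+\ve b$ in place of $1+2\ve b$.

\begin{theorem}
For all sufficiently small $\ve$, theorem \ref{mainth} holds with $\widetilde r^{\,\ve}_{m,n}(z)$ and $\widetilde h_{r,n}$ in place of $r^\ve_{m,n}(z)$ and $h_{r,n}$.
\end{theorem}

\begin{proof}
The deformed curvatures are supported in $I$ and bounded in $C^2$. So lemma \ref{lemma1} holds with $(1+2\ve b)v$ in place of $v$ in $h_n^\ve$. In lemma \ref{lemma2} the function $X=Y-y_-w$ now solves
\begin{equation*}
-X''+(1+2\ve b)vX=F-2\ve b\,y_-vw\,.
\end{equation*}
The right hand side is $\OO(\ve)$ in $L^2(I)$, so \eqref{key}, \eqref{end} and the generic case are unchanged.

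In the non-generic case $(wY'-w'Y)'=2\ve b\,vwY-wF$. By \eqref{key}, relation \eqref{flux} becomes
\begin{equation*}
\rho\,y'_+-y'_-=B\,y_-+\OO(\ve^{1/2})\,,\qquad B:=2b\int_Ivw^2\,dt=\hat b/c_-^2\,.
\end{equation*}
This matches \eqref{glueb}, which is equivalent to $y(0^+)=\rho\,y(0^-)$ and $\rho\,y'(0^+)-y'(0^-)=B\,y(0^-)$. As before we obtain $\big(ik(1+\rho^2)-B\big)\zeta_-=\OO(\ve^{1/2})$. The coefficient does not vanish, because $B$ is real and $ik$ is not. The rest of the proof is the same.
\end{proof}

\section{Conclusions and remarks}
\label{sec-concl}

The alternative in theorem \ref{mainth} is contained in the relation $w'(L)\,y_-=\OO(\ve)$ of \eqref{end}. Either the wave function is small at the entrance of the bend, and the edges decouple, or $w$ is a resonance and carries the wave function across.

For $n\geqslant1$ the energy $\mu_n/\delta^2$ lies inside the continuous spectrum of the lower modes. This causes no extra work, because \eqref{res} requires no spectral gap. All derivatives fall on the function $J_ny$, and we never estimate a derivative of the two dimensional resolvent. Notice also that \eqref{final} bounds the whole component of $R_n^\ve(z)J_nf$ orthogonal to the $n$-th mode, and not only its projections on the single modes.

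The proof applies without change to Dirichlet boundary conditions, for which $\lambda_n$ and $\phi_n$ do not depend on $\eta$ and $\beta_n=-1/4$. We do not claim that the conditions $a>3/2$ and $a>5/2$ are optimal. The isotropic scaling $a=1$ is outside the scope of the method, since $\kappa$ is then not small.

\appendix
\section{Proof of formula \eqref{beta}}
\label{app}

Consider the entire functions $S(\lambda):=\sin(2d\sqrt\lambda)/\sqrt\lambda$ and $C(\lambda):=\cos(2d\sqrt\lambda)$. For the solution of \eqref{chi}, the boundary condition at $u=d$ reads
\begin{equation*}
(\alpha_1\alpha_2-\lambda)S+(\alpha_1+\alpha_2)C=0\,.
\end{equation*}
With $\tau:=\eta^2/(1-d^2\eta^2)$ we have $\alpha_1+\alpha_2=2\alpha+d\tau$ and $\alpha_1\alpha_2=\alpha^2+(\alpha d-1/4)\tau$. The eigenvalue equation is therefore $P(\lambda)+\tau Q(\lambda)=0$, where
\begin{equation*}
P:=(\alpha^2-\lambda)S+2\alpha C\,,\qquad Q:=(\alpha d-1/4)S+dC\,.
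\end{equation*}
Inserting \eqref{taylor} we find
\begin{equation}
\label{PQ}
P(\mu_n)=0\,,\qquad P'(\mu_n)\,\nu_n+Q(\mu_n)=0\,.
\end{equation}

Let $\mu_n\neq0$ and put $M:=\alpha^2+\mu_n$. By the first equation in \eqref{PQ}, at $\lambda=\mu_n$ we have $(S,C)=q\,(2\alpha,\mu_n-\alpha^2)$ for some real $q$. From $1=C^2+\mu_nS^2=q^2M^2$ we see that $q$ and $M$ are nonzero. The identities $S'=(2dC-S)/(2\lambda)$ and $C'=-dS$ give
\begin{equation*}
P'(\mu_n)=-\frac{q}{\mu_n}M(\alpha+dM)\,,\qquad Q(\mu_n)=q\Big(dM-\frac\alpha2\Big)\,.
\end{equation*}
Hence $M(\alpha+dM)\,\nu_n=\mu_n(dM-\alpha/2)$. The factor $\alpha+dM$ cannot vanish, for then the right hand side would equal $3\mu_ndM/2\neq0$. Dividing, we obtain \eqref{beta}.

Now let $\mu_n=0$. At $\lambda=0$ we have $S=2d$, $C=1$, $S'=-4d^3/3$ and $C'=-2d^2$, so the first equation in \eqref{PQ} becomes $\alpha(1+\alpha d)=0$. If $\alpha=0$, then $P'(0)=-2d$ and $Q(0)=d/2$, so $\nu_n=1/4$ and $\beta_n=0$. If $\alpha d=-1$, then $P'(0)=2d/3$ and $Q(0)=-3d/2$, so $\nu_n=9/4$ and $\beta_n=2$.

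\end{document}
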